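\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{state}{Theorem}
\renewcommand{\thestate}{\Alph{state}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}
\def\K{\mathbb K}\def\N{\mathbb N}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\A{\mathbb A}\def\Ab{\overline{\mathbb A}}\def\B{\mathbb B}
\def\H{\mathscr H}\def\P{\mathscr P}\def\U{\mathscr U}\def\SS{\mathscr S}
\def\G{\mathscr G}\def\R{\mathscr R}\def\X{\mathscr X}
\def\AX{\mathscr A^X}\def\AY{\mathscr A^Y}
\def\Xb{\mathbf X}\def\one{\mathbf 1}\def\e{\epsilon}\def\tp{\widetilde\pi}

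\title[The double Dyck path algebra as a stable limit]{The double Dyck path algebra as a stable limit of double affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the kernel of the standard representation of the double Dyck path algebra. It is non-zero, and it is generated by the elements $d_+d_+^*-T_1d_+^*d_+$. The quotient has an explicit PBW basis and is an inverse limit of partially symmetrized DAHAs of type GL. The same method shows that the polynomial representation of the Carlsson--Gorsky--Mellit algebra is faithful, which answers a question of Gonz\'alez, Gorsky and Simental. Both statements about kernels hold exactly when neither parameter is a root of unity.
\end{abstract}

\maketitle

\section{Introduction}

The double Dyck path algebra $\A=\A_{t,q}$ was discovered by Carlsson and Mellit \cite{CM}, together with a representation $V_\bullet$, in their proof of the Shuffle Conjecture. It is a quiver algebra with one idempotent $\one_k$ for each $k\geq0$. The loops at node $k$ satisfy most, but not all, of the relations of the double affine Hecke algebra (DAHA) $\H_k$ of type ${\rm GL}_k$. Carlsson and Mellit expected $\one_k\A\one_k$ to be a limit, as $n\to\infty$, of partially symmetrized versions of $\H_n$. For $k=0$ this limit should be the stable limit spherical DAHA of \cite{SV}; for $k>0$ it remained to be defined (see \cite[p.~694]{CM} and \cite[\S7.9]{IW1}).

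Ion and Wu \cite{IW1} linked the two theories at the level of representations. They constructed limit Cherednik operators on almost symmetric functions, obtaining a representation of their stable limit DAHA $\H^+$. From it they built an $\A$-module $\P_\bullet=(\P(k)^+)_{k\geq0}$, and they proved that $\P_\bullet\cong V_\bullet$. Our aim is to go from this identification of representations to an identification of algebras.

Several parts of the picture are known. Ion and Wu later proved that the standard representation of $\H^+$ is faithful \cite{IW2}; the algebra $\H^+$ has no counterpart of the arrows between different nodes. Carlsson and Mellit \cite{CM} and Mellit \cite[\S3.4]{Me} found the annihilator of the vector $1\in V_0$. This is a left ideal, whose generators (recalled in \cite[\S3.3]{DIIP}) do not act by zero on all of $V_\bullet$. More is known for the related algebra $\B=\B_{t,q}$ of Carlsson, Gorsky and Mellit \cite{CGM}, which acts on the K-theory of parabolic flag Hilbert schemes. Bechtloff Weising \cite{BW} constructed $\B$-modules from DAHA modules. Gonz\'alez, Gorsky and Simental \cite{GGS} identified $\one_0\B\one_0$ with the positive half of the elliptic Hall algebra and deduced that this corner acts faithfully in the polynomial representation. They left open the faithfulness of $\B$ itself \cite[\S1.2]{GGS}.

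We work over any field, with non-zero parameters $q$ and $t\neq1$. As in \cite{IW1}, the Hecke parameter is $t$, so $q$ and $t$ are interchanged relative to \cite{CM,CGM,GGS,Me}. It turns out that the definition of $\A$ lacks exactly one family of relations (Example \ref{ex:three}, Theorem \ref{thm:faithful}).

\begin{state}\label{A}
The elements $(d_+d_+^*-T_1d_+^*d_+)\one_k$, $k\geq0$, generate a non-zero ideal of $\A$ that acts by zero on $\P_\bullet$. This ideal is the whole kernel of $\P_\bullet$ if and only if neither $q$ nor $t$ is a root of unity.
\end{state}

We denote the quotient by $\Ab$. For $\B$ no correction is needed (Theorem \ref{thm:faithful}).

\begin{state}\label{B}
The polynomial representation of $\B$, realized inside $\P_\bullet$, is faithful if and only if neither $q$ nor $t$ is a root of unity. In particular, it is faithful over $\mathbb C(q,t)$.
\end{state}

Both results rest on a PBW theorem, which holds at roots of unity as well (Theorem \ref{thm:pbw}, Corollary \ref{cor:hilb}).

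\begin{state}\label{C}
The algebras $\Ab$ and $\B$ have explicit bases, with structure constants in $\Z[q^{\pm1},t^{\pm1}]$. With $h=(1-u)^{-1}(1-v)^{-1}$, the bigraded Hilbert series of $\one_l\Ab\one_k$ is
$$
\sum_{m\geq0}\binom km\binom lm m!\;h^k(h-1)^{l-m}\prod_{(a,b)\in\N^2\setminus\{0\}}\frac1{1-u^av^b}.
$$
\end{state}

Let $\H_n^+$ be the positive part of $\H_n$ and let $\e_k$ be the Hecke symmetrizer on the indices $k+1,\dots,n$. Let $J_k$ be the left ideal of $\H_n^+$ generated by the elements $X_{k+j+1}\cdots X_nY_{k+1}\cdots Y_{k+j}\e_k$, $0\leq j\leq n-k$. We define the \emph{partially symmetrized DAHA} by
\begin{equation}\label{eq:S}
\SS_n=\bigoplus_{0\leq k,l\leq n}\SS_n(l,k),\qquad
\SS_n(l,k)=\{h\in\e_l\H_n^+\e_k\mid J_lh\subseteq J_k\}.
\end{equation}
The last result is Theorem \ref{thm:limit}.

\begin{state}\label{D}
Assume that neither $q$ nor $t$ is a root of unity. The quotient of $\Ab$ by the idempotents $\one_N$, $N>n$, is isomorphic to $\SS_n$, and $\one_l\Ab\one_k$ is the bigraded inverse limit of the spaces $\SS_n(l,k)$. In particular, $\one_0\Ab\one_0$ is the bigraded inverse limit of the spherical algebras $\e_0\H_n^+\e_0$.
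\end{state}

Thus the expectation of Carlsson and Mellit is correct for $\Ab$. For $\A$ it fails, as a statement about bigraded algebras, already at $k=0$: the component of bidegree $(1,1)$ of $\one_0\A\one_0$ has dimension $3$ instead of $2$.

The proofs start by rewriting every path so that it first rises to some node $N$, then makes a loop there, and then descends. Modulo paths that rise higher, the loops at $N$ satisfy \emph{all} the relations of $\H_N$. The DAHA PBW theorem then produces a spanning set, and the DAHA of rank $N$ detects its elements of level $N$. To see this DAHA inside $\P_\bullet$, we filter monomials by the number of variables they involve and let their exponents grow.

Normal forms of this shape were used for $\A\one_0$ in \cite{CM,Me}, and the filtration by $N$ is reminiscent of the Gordon filtration of shuffle algebras \cite{FHHSY}. For $\B$, our morphisms to finite rank are a reformulation of the construction in \cite{BW}; here they are extended to the arrows $d_+^*$. Testing faithfulness in finite rank is also the strategy of \cite{IW2}. We do not compute the kernels at roots of unity, and we do not consider the double of $\B$ defined in \cite{GGS}.

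\section{Notation}

\subsection{}\label{sec:coeff}
We fix a field $\K$ and $q,t\in\K^\times$ with $t\neq1$. The subring generated by $q^{\pm1},t^{\pm1}$ is denoted by $\Bbbk$. The algebras of \S\ref{sec:ddpa} and the operators of \S\ref{sec:rep} are defined over $R=\Z[q^{\pm1},t^{\pm1},(1-t)^{-1}]$, with $q,t$ indeterminates. Identities between these operators may therefore be checked over $\Q(q,t)$. We write $\N=\Z_{\geq0}$ and $(t;t)_r=(1-t)\cdots(1-t^r)$.

\subsection{}\label{sec:diag}
For $0\leq k\leq n$, let $S_{k,n}\subseteq S_n$ be the group of permutations of $k+1,\dots,n$. Let $\Lambda_{k,n}$ be the set of $\beta\in\N^n$ with $\beta_{k+1}\geq\dots\geq\beta_n$, and let $\Lambda^\pm_{k,n}$ be the corresponding subset of $\Z^n$. The stabilizer of such a $\beta$ in $S_{k,n}$ is a standard parabolic subgroup $W_\beta$. For $\beta\in\Lambda_{k,n}$, we denote by $i(\beta)$ the number of zeros among $\beta_{k+1},\dots,\beta_n$.

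Let $I_{l,k}(n)$ be the set of triples $(\alpha,w,\beta)\in\Lambda_{l,n}\times S_n\times\Lambda_{k,n}$ with $w$ of minimal length in $W_\alpha wW_\beta$. Allowing $\beta\in\Lambda^\pm_{k,n}$ gives the set $I^\pm_{l,k}(n)$.

We picture a triple in $\N^n\times S_n\times\N^n$ as $n$ strands. The $a$-th strand runs from $a$ to $w(a)$ and carries the label $(\alpha_{w(a)},\beta_a)$. A \emph{diagram} is an orbit of triples under $S_{l,n}\times S_{k,n}$; in other words, we forget the initial points $>k$ and the endpoints $>l$. Its bidegree is the sum of its labels. The set $I_{l,k}(n)$ contains exactly one triple from each diagram. A strand with $a>k$ is called \emph{outgoing} if $w(a)\leq l$, and \emph{closed} if $w(a)>l$.

\subsection{}
Let $\P_n^+=\K[x_1,\dots,x_n]$. Let $\P_\infty^+$ be the graded inverse limit of these rings, and let $\Pi_n:\P_\infty^+\to\P_n^+$ be the projection. With $\Xb_k=x_{k+1}+x_{k+2}+\cdots$, we put
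$$\P(k)^+=\P_k^+\otimes\Sym[\Xb_k]\subset\P_\infty^+ .$$
For $k\geq1$ this is a free $\P(k-1)^+$-module with basis $x_k^m$, $m\geq0$. For $k\leq n$, let $\P_n(k)\subseteq\P_n^+$ be the space of $S_{k,n}$-invariants; for $k>n$ put $\P_n(k)=0$. The map $\Pi_n:\P(k)^+\to\P_n(k)$ is onto, and it is bijective in degree $d$ if $n\geq k+d$.

\section{Preliminaries}

\subsection{Affine Hecke algebras}
The Hecke algebra $H_n$ is generated by $T_1,\dots,T_{n-1}$, subject to the braid relations and $(T_i-1)(T_i+t)=0$. Let $H_{k,n}$ be the subalgebra corresponding to $S_{k,n}$. The algebra $\AX_n$ is obtained by adjoining commuting elements $X_1,\dots,X_n$ with
$$X_{i+1}=tT_i^{-1}X_iT_i^{-1},\qquad T_iX_j=X_jT_i\quad(j\neq i,i+1).$$
The algebra $\AY_n$ is defined in the same way, but with $Y_{i+1}=t^{-1}T_iY_iT_i$. In either algebra, the products of a monomial and a $T_w$, taken in a fixed order, form a basis, and $T_i$ commutes with polynomials that are symmetric in the variables $i$ and $i+1$.

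\begin{lem}\label{lem:straight}
With coefficients in $\Z[t^{\pm1}]$, we have
$$\AX_n=\sum_{\alpha\in\Lambda_{l,n}}H_{l,n}X^\alpha H_n,\qquad
\AY_n=\sum_{\beta\in\Lambda_{k,n}}H_nY^\beta H_{k,n}.$$
If the $Y_i$ are inverted, the second equality holds with $\Lambda^\pm_{k,n}$.
\end{lem}

\begin{proof}
For $m\geq1$ the Bernstein relation gives
$$X_{a+1}^m=\Big(tT_a^{-1}X_a^m-(1-t)\sum_{0<r<m}X_a^rX_{a+1}^{m-r}\Big)T_a^{-1}.$$
Suppose that $\gamma_a<\gamma_{a+1}$ for some $a>l$, and take $m=\gamma_{a+1}-\gamma_a$. The formula expresses $X^\gamma$, as an element of an $H_{l,n}$-bimodule, through $X^{s_a\gamma}$ and monomials with smaller $\sum_b\gamma_b^2$. By induction on this sum, and then on the number of pairs $l<b<c$ with $\gamma_b<\gamma_c$, we obtain $X^\gamma\in\sum_\alpha H_{l,n}X^\alpha H_{l,n}$. The argument applies to negative exponents too. Replacing $T_a,t$ by their inverses gives the statements for $Y$.
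\end{proof}

\subsection{Double affine Hecke algebras}\label{sec:daha}
We recall some standard facts, for which we refer to \cite[\S3.2, \S3.7]{Ch} and \cite[\S3]{IW1}; our $\pi$ is $\omega_n^{-1}$ in \cite{IW1}. The algebra $\H_n$ is generated by $\AX_n$, the $X_i^{-1}$ and $\pi^{\pm1}$, with
\begin{equation}\label{eq:pi}
\pi T_i=T_{i+1}\pi\ \ (i\leq n-2),\quad \pi^2T_{n-1}=T_1\pi^2,\quad
\pi X_i=X_{i+1}\pi\ \ (i<n),\quad \pi X_n=qX_1\pi .
\end{equation}
We put $\H_0=\K$. The elements $Y_1=t^n\pi T_{n-1}^{-1}\cdots T_1^{-1}$ and $Y_{i+1}=t^{-1}T_iY_iT_i$ generate, with $H_n$, a copy of $\AY_n$. The element
$$\tp=X_1T_1^{-1}\cdots T_{n-1}^{-1}=t^{1-n}T_1\cdots T_{n-1}X_n$$
satisfies
\begin{equation}\label{eq:tpi}
\tp T_i=T_{i+1}\tp\ \ (i\leq n-2),\quad \tp^2T_{n-1}=T_1\tp^2,\quad
\tp Y_i=Y_{i+1}\tp\ \ (i<n),\quad Y_1\tp=qtX_1\pi .
\end{equation}
By the PBW theorem, the elements $X^\alpha T_wY^\beta$ with $\alpha,\beta\in\Z^n$ form a basis of $\H_n$. Those with $\alpha,\beta\in\N^n$ span the subalgebra $\H_n^+$. We bigrade $\H_n$ by $\deg X_i=(1,0)$, $\deg Y_i=(0,1)$ and $\deg T_i=0$.

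The algebra $\H_n$ acts on Laurent polynomials. The element $X_i$ acts as multiplication by $x_i$, and
$$T_if=s_if+(1-t)x_i\frac{f-s_if}{x_i-x_{i+1}},\qquad \pi f=f(x_2,\dots,x_n,qx_1).$$
The subalgebra $\H_n^+$ preserves $\P_n^+$. Assume that $q$ is not a root of unity. Then the representation is faithful, and each element acts as a $\K(x_1,\dots,x_n)$-linear combination of field automorphisms (permutations composed with $q$-shifts). Dedekind's lemma on the independence of characters, applied to the monoid of monomials, therefore gives:
\begin{equation}\label{eq:dedekind}
\text{an element of $\H_n$ that annihilates $x_1\cdots x_n\P_n^+$ is zero.}
\end{equation}

\subsection{Symmetrizers}
In this subsection $t$ is not a root of unity. Each standard parabolic subgroup of $S_n$ then has a symmetrizer: the idempotent of its Hecke algebra on which all its generators $T_i$ act as $1$. We denote by $\e_k$ the symmetrizer of $S_{k,n}$ and by $\eta_\beta$ that of $W_\beta$. For $1\leq k\leq n$ let
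$$D_k=(1-t)\sum_{j=k}^nt^{j-k}T_{j-1}^{-1}\cdots T_k^{-1},$$
and let $D_{n+1}=0$. Then
\begin{equation}\label{eq:D}
D_k=(1-t)+tD_{k+1}T_k^{-1},\qquad D_k\e_k=(1-t^{n-k+1})\e_{k-1},
\end{equation}
where the term containing $D_{n+1}$ is omitted.

\begin{lem}\label{lem:parabolic}
{\rm(i)} Every element of $\H_n^+\e_k$ is uniquely of the form $\sum_{\beta\in\Lambda_{k,n}}g_\beta Y^\beta\e_k$ with $g_\beta\in\AX_n\eta_\beta$. Uniqueness also holds for finite sums over $\Lambda^\pm_{k,n}$.

{\rm(ii)} For fixed $\beta$, the elements $\e_lX^\alpha T_w\eta_\beta$ with $(\alpha,w,\beta)\in I^\pm_{l,k}(n)$ form a basis of $\e_l\AX_n\eta_\beta$.

In particular, $\e_l\H_n^+\e_k$ has a homogeneous basis indexed by the diagrams with $n$ strands.
\end{lem}

\begin{proof}
We have $\eta_\beta Y^\beta\e_k=Y^\beta\e_k$. By Lemma \ref{lem:straight}, the map
$$\bigoplus_{\beta\in\Lambda_{k,n}}H_n\eta_\beta\to\AY_n\e_k,\qquad(h_\beta)\mapsto\sum h_\beta Y^\beta\e_k,$$
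is onto. In each degree, the dimension of either side is $[S_n:S_{k,n}]$ times the number of monomials of that degree. Hence the map is an isomorphism of left $H_n$-modules. Since $\H_n^+=\AX_n\otimes_{H_n}\AY_n$, this proves (i) for $\Lambda_{k,n}$. For $\Lambda_{k,n}^\pm$, multiply on the right by a power of $Y_1\cdots Y_n$.

The same argument shows that $(h_\alpha)\mapsto\sum\e_lX^\alpha h_\alpha$ is an isomorphism of right $H_n$-modules from $\bigoplus_\alpha\eta_\alpha H_n$ to $\e_l\AX_n$. The elements $\eta_\alpha T_w\eta_\beta$, with $w$ minimal in its double coset, form a basis of $\eta_\alpha H_n\eta_\beta$. This gives (ii).
\end{proof}

\section{The double Dyck path algebra}\label{sec:ddpa}

\subsection{}
Consider the quiver with nodes $k\in\N$, arrows $d_+,d_+^*:k\to k+1$ and $d_-:k+1\to k$, and loops $T_1,\dots,T_{k-1}$ at $k$. Paths are composed from right to left. Unless stated otherwise, $k$ is the node at which a path starts. For $k\geq1$ define the loops
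\begin{align*}
\varphi&=\frac{[d_+,d_-]}{t-1},& y_1&=t^{1-k}\varphi T_{k-1}\cdots T_1,& y_{i+1}&=tT_i^{-1}y_iT_i^{-1},\\
&& z_1&=\frac{t^k}{1-t}[d_+^*,d_-]T_{k-1}^{-1}\cdots T_1^{-1},& z_{i+1}&=t^{-1}T_iz_iT_i .
\end{align*}
We denote by $*$ the substitution $d_+\mapsto d_+^*$, $T_i\mapsto T_i^{-1}$, $t\mapsto t^{-1}$. It takes $y_i$ to $z_i$.

\begin{dfn}[\cite{CM}, {\cite[\S3.2]{Me}}]
The algebra $\A$ is the quotient of the path algebra by the relations of $H_k$ at each node $k$, the relations
\begin{align}
d_-^2T_{k-1}&=d_-^2,& d_-T_i&=T_id_-\quad(i\leq k-2),\label{r1}\\
T_1d_+^2&=d_+^2,& d_+T_i&=T_{i+1}d_+\quad(i\leq k-1),\label{r2}\\
d_-\varphi T_{k-1}&=t\varphi d_-\quad(k\geq2),& T_1\varphi d_+&=td_+\varphi\quad(k\geq1),\label{r3}
\end{align}
the images of \eqref{r2} and \eqref{r3} under $*$, and
\begin{equation}\label{r4}
d_+z_i=z_{i+1}d_+,\quad d_+^*y_i=y_{i+1}d_+^*\quad(1\leq i\leq k),\qquad z_1d_+=-qt^{k+1}y_1d_+^* .
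\end{equation}
\end{dfn}

\begin{dfn}
The algebra $\Ab$ is the quotient of $\A$ by the relations
\begin{equation}\label{new}
d_+d_+^*=T_1d_+^*d_+\qquad(k\geq0).
\end{equation}
\end{dfn}

\begin{dfn}[\cite{CGM}]
The algebra $\B^+$ is generated by the $\one_k$, the arrows $d_+,d_-,T_i$, and loops $z_1,\dots,z_k$ at each node $k$. Its relations are those of $\AY_k$ for the $T_i$ and $z_i$, the relations \eqref{r1}--\eqref{r3}, and
\begin{equation}\label{r5}
z_id_-=d_-z_i\ \ (i<k),\quad d_+z_i=z_{i+1}d_+\ \ (i\leq k),\quad
z_1(td_+d_--d_-d_+)=qt[d_+,d_-]z_k\ \ (k\geq1).
\end{equation}
The algebra $\B$ is obtained by inverting the $z_i$, as in \cite{GGS}.
\end{dfn}

All these algebras are bigraded. The elements $d_+$ and $y_i$ have degree $(1,0)$, the elements $d_+^*$ and $z_i$ have degree $(0,1)$, and $d_-$ and $T_i$ have degree $0$.

\begin{ex}\label{ex:three}
The component of bidegree $(1,1)$ of $\one_0\A\one_0$ is spanned by
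$$a=d_-^2d_+d_+^*,\quad a'=d_-^2d_+^*d_+,\quad b=d_-d_+d_-d_+^*,\quad b'=d_-d_+^*d_-d_+ .$$
A defining relation that starts at node $k$ and has bidegree $(r,s)$ can contribute to this component only if $r,s\leq1$ and $k+r+s\leq2$. This leaves the quadratic relation for $T_1$, the relation $d_-^2T_1=d_-^2$, and the last relation in \eqref{r4} for $k=0$. The first two only remove $T_1$ from a path. The third gives $b'-a'=q(b-a)$. So the component has dimension $3$, and $a\neq a'$. Since \eqref{new} implies $a=a'$, the map $\A\to\Ab$ is not injective, even on $\one_0\A\one_0$.
\end{ex}

\subsection{}
We will also use the raising arrows
$$\delta=-T_k^{-1}\cdots T_1^{-1}d_+,\qquad\delta^*=T_k\cdots T_1d_+^* .$$
The next lemma is essentially \cite[Lemma 5.5]{CM}. We include a proof, which is valid over any commutative $R$-algebra.

\begin{lem}\label{lem:y}
Assume the Hecke relations, \eqref{r1} and \eqref{r2}. Then $\delta T_i=T_i\delta$ for $i<k$, and $T_{k+1}\delta^2=\delta^2$. The relations \eqref{r3} are equivalent to $d_-y_1=y_1d_-$ and $\delta y_1=y_1\delta$. If they hold, then the $T_i,y_i$ satisfy the relations of $\AX_k$, and
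$$d_-y_i=y_id_-\quad(i<k),\qquad\delta y_i=y_i\delta\quad(i\leq k).$$
The images of these statements under $*$ hold for $z_i$, $\delta^*$ and $\AY_k$.
\end{lem}

\begin{proof}
The braid relations and \eqref{r2} give $\delta T_i=T_i\delta$. With $c=T_{k+1}^{-1}\cdots T_1^{-1}$, they also give $\delta^2=c^2d_+^2$ and $T_{k+1}c^2=c^2T_1$. Hence $T_{k+1}\delta^2=\delta^2$.

We have $\varphi T_i=T_{i+1}\varphi$ for $i\leq k-2$. So $y_1$ commutes with $T_2,\dots,T_{k-1}$, and then $y_iT_j=T_jy_i$ for $i\neq j,j+1$. Multiply the two relations \eqref{r3} on the right by $T_{k-2}\cdots T_1$ and by $T_{k-1}\cdots T_1$, respectively. They become $d_-y_1=y_1d_-$ and $T_1y_1T_1^{-1}d_+=d_+y_1$, and the latter is equivalent to $y_1\delta=\delta y_1$. The corresponding relations for $y_i$ follow from the recursion. Finally, the definition of $y_k$ reads
$$(1-t)y_k=\delta d_--d_-T_k\delta .$$
Thus $y_k$ commutes with $y_i$ for $i<k$, and the recursion gives $y_iy_j=y_jy_i$ for all $i<j$.
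\end{proof}

The morphism in the next lemma goes back to \cite{CGM}.

\begin{lem}\label{lem:cross}
There is a morphism $\B^+\to\A$ that sends each generator to the element of the same name. In $\B^+$, and therefore in $\A$, $\Ab$ and $\B$, we have
\begin{equation}\label{eq:cross}
z_{i+1}\varphi=\varphi z_i\quad(i<k),\qquad z_1\varphi=q\varphi z_k-t^{-1}d_-z_1d_+ .
\end{equation}
\end{lem}

\begin{proof}
Only the last relation in \eqref{r5} needs to be checked in $\A$. By \eqref{r4} and Lemma \ref{lem:y},
$$z_1(td_+d_--d_-d_+)=-qt^{k+1}y_1[d_+^*,d_-]=qt(t-1)y_1z_1T_1\cdots T_{k-1}=qt(t-1)\varphi z_k .$$
The first formula in \eqref{eq:cross} follows from the first two relations in \eqref{r5}. The second follows from the third, because $td_+d_--d_-d_+=(t-1)(t\varphi+d_-d_+)$.
\end{proof}

\section{The PBW basis}

\subsection{}
Fix $k,l\geq0$ and let $N\geq k,l$. For $\beta\in\Lambda_{k,N}$ put $i=i(\beta)$ and $j=N-k-i$, and define
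$$u_\beta=\delta^i\,z_1^{\beta_1}\cdots z_k^{\beta_k}\,z_{k+1}^{\beta_{k+1}-1}\cdots z_{k+j}^{\beta_{k+j}-1}\,(\delta^*)^j\one_k\in\one_N\Ab\one_k .$$
When we work in $\B^+$ or $\B$, we put instead $u_\beta=z^\beta\delta^{N-k}\one_k$, and in $\B$ we allow $\beta\in\Lambda^\pm_{k,N}$. By Lemma \ref{lem:y}, in all cases $T_au_\beta=u_\beta$ for $s_a\in W_\beta$. The \emph{PBW elements of level $N$} are
\begin{equation}\label{eq:pbw}
d_-^{N-l}y^\alpha T_wu_\beta,\qquad(\alpha,w,\beta)\in I_{l,k}(N),
\end{equation}
with $I^\pm_{l,k}(N)$ in the case of $\B$.

\begin{thm}\label{thm:pbw}
The PBW elements of all levels form a basis of $\one_l\Ab\one_k$, $\one_l\B^+\one_k$ and $\one_l\B\one_k$, respectively. In each of the three algebras, the $\Bbbk$-span of all PBW elements is a subring.
\end{thm}

The proof occupies \S\ref{sec:span}--\S\ref{sec:indep}.

\subsection{}\label{sec:span}
In this subsection $\K$ may be any commutative $R$-algebra, and all spans are taken over $\Bbbk$.

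\begin{prop}\label{prop:span}
The span of the PBW elements of $\Ab$ is the $\Bbbk$-subalgebra generated by $\one_k$, $T_i$, $y_i$, $z_i$, $d_\pm$ and $d_+^*$. The same holds for $\B^+$ without $d_+^*$, and for $\B$ without $d_+^*$ and with the $z_i^{-1}$ added.
\end{prop}

\begin{proof}
We treat $\Ab$ first. Let $\G_N$ be the $\Bbbk$-algebra generated by the loops $T_i,y_i,z_i$ at node $N$. Let $\X_N\subseteq\G_N$ be generated by the $T_i$ and $y_i$. The defining relations and Lemma \ref{lem:y} give
\begin{equation}\label{eq:move}
\G_Nd_-\subseteq d_-\G_{N+1},\quad d_+\G_N\subseteq\G_{N+1}d_+,\quad d_+^*\G_N\subseteq\G_{N+1}d_+^* .
\end{equation}
Moreover, $[d_+,d_-]$ and $[d_+^*,d_-]$ lie in $\G_N$ for $N\geq1$.

\emph{Step 1.} Fix $k$ and put
$$\R_N=\sum_{i+j=N-k}\G_Nd_+^i(d_+^*)^j\one_k .$$
By \eqref{eq:move} and \eqref{new}, both $d_+$ and $d_+^*$ map $\R_N$ to $\R_{N+1}$. The space $\sum_{N,m}d_-^m\R_N$ contains $\one_k$ and is stable under left multiplication by $d_-$ and by the algebras $\G$. It is also stable under $d_+$ and $d_+^*$, by induction on $m$ using the commutators above. So it suffices to span each $d_-^{N-l}\R_N$.

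\emph{Step 2.} By \eqref{eq:move}, $d_-\G_{N+1}d_+$ is a $\G_N$-bimodule. We claim that
\begin{equation}\label{eq:step2}
\G_N\subseteq\X_N\Bbbk[z_1,\dots,z_N]+d_-\G_{N+1}d_+ .
\end{equation}
The right-hand side contains $\one_N$. It is stable under right multiplication by the $z_i$, by the $T_i$ (Bernstein relations), and by $\varphi\in\X_N$ (by \eqref{eq:cross}). These elements generate $\G_N$, which proves the claim.

\emph{Step 3.} We claim that
\begin{equation}\label{eq:step3}
\R_N\subseteq\sum_{\beta\in\Lambda_{k,N}}\X_Nu_\beta+d_-\R_{N+1}.
\end{equation}
We show by induction on $i$ that $\G_Nd_+^i(d_+^*)^j$ lies in the right-hand side. By \eqref{eq:step2}, it is enough to consider $\X_Nz^\gamma d_+^i(d_+^*)^j$. If $a\leq i$, then \eqref{r4} gives
$$z_ad_+^i=d_+^{a-1}z_1d_+^{i-a+1}\in\Bbbk\,d_+^{a-1}y_1d_+^*d_+^{i-a}\subseteq\G_Nd_+^{i-1}d_+^*,$$
where the inclusion uses \eqref{eq:move} and \eqref{new}. So the induction hypothesis applies unless $\gamma_1=\dots=\gamma_i=0$.

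In the remaining case $z^\gamma d_+^i=d_+^iz^{\gamma'}$, where $z^{\gamma'}$ is a monomial at node $k+j$. We have $(d_+^*)^j\in H_{k+j}(\delta^*)^j$ and $d_+^iH_{k+j}\subseteq H_N\delta^i$. Also, $T_a(\delta^*)^j=(\delta^*)^j$ for $k<a<k+j$. Lemma \ref{lem:straight} therefore gives
$$d_+^iz^{\gamma'}(d_+^*)^j\in\sum_{\nu\in\Lambda_{k,k+j}}H_N\delta^iz^\nu(\delta^*)^j .$$
Each $\delta^iz^\nu(\delta^*)^j$ is one of the $u_\beta$. This proves \eqref{eq:step3}.

\emph{Step 4.} By \eqref{r1}, $d_-^{N-l}T_a=d_-^{N-l}$ for $l<a<N$. Lemma \ref{lem:straight} then gives
$$d_-^{N-l}\X_Nu_\beta=\sum_{\alpha\in\Lambda_{l,N}}d_-^{N-l}y^\alpha H_Nu_\beta .$$
The generators of $W_\alpha$ are absorbed on the left and those of $W_\beta$ on the right. So this space is spanned by PBW elements of level $N$. Finally, $\R_N$ vanishes in bidegree $(a,b)$ if $N>k+a+b$. Descending induction on $N$ in each bidegree, using \eqref{eq:step3}, completes the proof for $\Ab$.

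For $\B^+$ and $\B$ take $\R_N=\G_Nd_+^{N-k}\one_k$, and in the case of $\B$ adjoin the $z_i^{-1}$ to $\G_N$. Steps 1 and 2 are unchanged; for $\B$, note that \eqref{eq:cross} implies $z_1^{-1}\varphi\equiv q^{-1}\varphi z_N^{-1}$ modulo $d_-\G_{N+1}d_+$. The inclusion \eqref{eq:step3} follows directly from \eqref{eq:step2} and Lemma \ref{lem:straight}, since $d_+^{N-k}\in H_N\delta^{N-k}$. In Step 4, $\R_N$ vanishes in bidegree $(a,b)$ if $N>k+a$.
\end{proof}

\subsection{}
We regard $\bigoplus_{0\leq k,l\leq n}\e_l\H_n\e_k$ as an algebra under matrix multiplication. For the generators of $\B^+$, the following construction is due to Bechtloff Weising \cite[\S3.1]{BW}.

\begin{prop}\label{prop:rho}
Assume that $t$ is not a root of unity. There is a bigraded morphism
$$\rho_n:\Ab\to\bigoplus_{0\leq k,l\leq n}\e_l\H_n^+\e_k$$
that kills $\one_k$ for $k>n$, and that is given on idempotents and arrows among the nodes $\leq n$ by
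$$\one_k\mapsto\e_k,\qquad T_i\mapsto T_i\e_k,\qquad d_-\mapsto D_k\e_k,\qquad d_+\mapsto-t^k\tp\e_k,\qquad d_+^*\mapsto\pi\e_k .$$
It satisfies
\begin{equation}\label{eq:rho}
y_i\mapsto X_i\e_k,\qquad z_i\mapsto Y_i\e_k,\qquad\delta\mapsto X_{k+1}\e_k,\qquad\delta^*\mapsto t^{k-n}Y_{k+1}\e_k .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:pi} and \eqref{eq:tpi}, for $k<n$ the elements $\pi\e_k$ and $\tp\e_k$ lie in $\e_{k+1}\H_n^+\e_k$. So the assignment is defined on the path algebra. The relations \eqref{r1}, \eqref{r2} and the image of \eqref{r2} under $*$ follow from \eqref{eq:D}, \eqref{eq:pi} and \eqref{eq:tpi}.

The formulas for $\delta$ and $\delta^*$ follow from $T_a\e_k=\e_k$ for $a>k$. For $1\leq k\leq n$, the sum defining $D_k$ gives
$$\pi D_k-D_{k+1}\pi=(1-t)t^{n-k}\pi T_{n-1}^{-1}\cdots T_k^{-1}.$$
Hence $z_1\mapsto Y_1\e_k$. Since $\tp\e_k=X_1T_1^{-1}\cdots T_k^{-1}\e_k$ for $k<n$, we also have
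$$[d_+,d_-]\mapsto t^{k-1}X_1T_1^{-1}\cdots T_{k-1}^{-1}(tD_{k+1}T_k^{-1}-D_k)\e_k .$$
By \eqref{eq:D} the expression in parentheses is $t-1$, so $y_1\mapsto X_1\e_k$. Both computations are valid for $k=n$, where the path through node $n+1$ is sent to zero. This proves \eqref{eq:rho}.

By Lemma \ref{lem:y}, the relations \eqref{r3} and their images under $*$ now say that $X_1$ commutes with $\e_{k-1}$ (for $k\geq2$) and with $X_{k+1}$, and similarly for $Y_1$. These statements are true. The relations \eqref{r4} are contained in \eqref{eq:pi} and \eqref{eq:tpi}. Finally,
$$T_1\pi\tp=T_1X_2T_2^{-1}\cdots T_{n-1}^{-1}\pi T_{n-1}^{-1}=t\tp\pi T_{n-1}^{-1},$$
and $T_{n-1}^{-1}\e_k=\e_k$ for $k\leq n-2$. This is \eqref{new}.
\end{proof}

We also write $\rho_n$ for the induced morphism on $\B^+$, and for its extension to $\B$, which takes values in $\bigoplus\e_l\H_n\e_k$.

\subsection{}\label{sec:indep}
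The DAHA of rank $m$ detects the PBW elements of level $m$.

\begin{prop}\label{prop:indep}
Assume that $t$ is not a root of unity. Let $\xi$ be a non-trivial linear combination of the elements \eqref{eq:pbw}, in any of the three algebras, and let $m$ be the lowest level that occurs in it. Then $\rho_m(\xi)\neq0$.
\end{prop}

\begin{proof}
The morphism $\rho_m$ kills the elements of level $>m$. By \eqref{eq:D}, it sends $d_-^{m-l}\one_m$ to $(t;t)_{m-l}\e_l$. Put $Z_\beta=X_{m-i(\beta)+1}\cdots X_m$; this element commutes with $\eta_\beta$. By \eqref{eq:rho}, a PBW element of level $m$ of $\Ab$ is sent to a non-zero multiple of
$$(\e_lX^\alpha T_w\eta_\beta)Z_\beta\,Y^\beta\e_k .$$
Since $Z_\beta$ is invertible in $\H_m$, Lemma \ref{lem:parabolic} shows that these elements are linearly independent. For $\B^+$ and $\B$, the images are non-zero multiples of the elements
$$(\e_lX^\alpha T_wY^\beta\e_k)X_{k+1}\cdots X_m ,$$
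which are independent for the same reason.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pbw}]
By Proposition \ref{prop:span}, the PBW elements span the algebras defined over $R$. By Proposition \ref{prop:indep} for $\K=\Q(q,t)$, they are linearly independent over $R$. So they form an $R$-basis, and hence a basis after any change of coefficients. The last claim is part of Proposition \ref{prop:span}.
\end{proof}

\begin{cor}\label{cor:hilb}
The PBW elements of level $N$ in $\one_l\Ab\one_k$ are in bidegree-preserving bijection with the diagrams with $N$ strands whose closed and outgoing strands have non-zero labels. The Hilbert series of $\one_l\Ab\one_k$ is the one given in Theorem \ref{C}.
\end{cor}

\begin{proof}
The element \eqref{eq:pbw} has bidegree $(|\alpha|+i(\beta),|\beta|)$. In the diagram of $(\alpha,w,\beta)$, add $(1,0)$ to the label of each strand with $a>k$ and $\beta_a=0$. This is the required bijection.

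A diagram of this kind, with any number of strands, consists of the following data:
\begin{itemize}
\item a matching between $m$ of the $k$ initial points and $m$ of the $l$ endpoints;
\item arbitrary labels on the $k$ strands with $a\leq k$;
\item non-zero labels on the $l-m$ outgoing strands;
\item a finite multiset of non-zero labels, for the closed strands.
\end{itemize}
Counting these data gives the series.
\end{proof}

\section{The kernel of the standard representation}\label{sec:rep}

\subsection{}
The standard representation $\P_\bullet$ of \cite[\S7]{IW1} is given by the following operators on $\P(k)^+$. The $T_i$ act as in \S\ref{sec:daha}, and
$$d_+f=-T_1\cdots T_k(x_{k+1}f),\qquad d_+^*f=f(x_2,\dots,x_{k+1},qx_1,x_{k+2},\dots).$$
The operator $d_-$ is the $\P(k-1)^+$-linear map that sends $x_k^m$ to $h_m[(1-t)\Xb_{k-1}]$. By \cite[Theorems 7.13, 7.14]{IW1}, over $\Q(q,t)$ the $z_i$ act as the limit Cherednik operators, and $\P_\bullet\cong V_\bullet$.

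We place $\P_\bullet$ in a one-parameter family. Let $E:\P(k)^+\to\P(k-1)^+$ be given by
$$Ef=f(x_1,\dots,x_{k-1},0,x_k,x_{k+1},\dots).$$
This map is $\P(k-1)^+$-linear, fixes $1$, and kills the multiples of $x_k$. For $a\in\K$, let $\P_\bullet^{(a)}$ be obtained from $\P_\bullet$ by replacing $d_-$ with $d_--at^{1-k}E$. Thus $\P_\bullet^{(0)}=\P_\bullet$.

\begin{prop}\label{prop:family}
Each $\P_\bullet^{(a)}$ is an $\Ab$-module. If $t$ is not a root of unity, then $\Pi_n:\P_\bullet^{(t^n)}\to(\P_n(k))_{k\geq0}$ is a morphism of $\Ab$-modules, where $\Ab$ acts on the target through $\rho_n$.
\end{prop}

\begin{proof}
Assume first that $t$ is not a root of unity. Clearly $\Pi_n$ intertwines the actions of $T_i$ and $d_+$. For $d_+^*$ this follows from the symmetry of $\Pi_nf$ in $x_{k+1},\dots,x_n$. For $d_-$ we must show that
\begin{equation}\label{eq:dminus}
\Pi_n(d_--t^{n-k+1}E)=D_k\Pi_n\quad\text{on }\P(k)^+,\qquad1\leq k\leq n+1 .
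\end{equation}
Both sides are linear over $\P(k-1)^+$, so it suffices to evaluate them on $x_k^m$. For $k=n+1$ both vanish. Let $k\leq n$. For $m=0$ both sides give $1-t^{n-k+1}$. For $m\geq1$, \cite[Lemma 6.31]{IW1} states that
$$t^{j-k}T_{j-1}^{-1}\cdots T_k^{-1}x_k^m=\sum_{r=0}^{m-1}x_j^{m-r}h_r[(1-t)(x_k+\dots+x_{j-1})].$$
After multiplication by $1-t$, the right-hand side becomes
$$h_m[(1-t)(x_k+\dots+x_j)]-h_m[(1-t)(x_k+\dots+x_{j-1})].$$
The sum over $j$ telescopes to $\Pi_nd_-x_k^m$. This proves \eqref{eq:dminus}.

Now take $\K=\Q(q,t)$ and apply a defining relation of $\Ab$ to a homogeneous vector of $\P_\bullet^{(a)}$. The result is a polynomial in $a$. It vanishes at $a=t^n$ for all large $n$, by Proposition \ref{prop:rho} and the injectivity of $\Pi_n$ in bounded degree. So it vanishes identically. By \S\ref{sec:coeff}, the relations then hold for every $\K$.
\end{proof}

\subsection{}
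The modules $\P_n(k)$ are not quotients of $\P_\bullet$ itself, because of the correction term in \eqref{eq:dminus}. The next lemma shows that they can nevertheless be recovered from leading terms.

\begin{lem}\label{lem:key}
Assume that neither $q$ nor $t$ is a root of unity. Let $a\in\K$ and $m\geq k,l$. Let $\xi=\xi_0+\dots+\xi_b\in\one_l\Ab\one_k$, where $\xi_r$ is a combination of paths containing $d_+^*$ exactly $r$ times. If $\Pi_m\xi f=0$ for all $f\in\P(k)^+\subset\P_\bullet^{(a)}$, then $\rho_m(\xi_b)=0$.
\end{lem}

\begin{proof}
Let $F^m\subseteq\P_\infty^+$ consist of the elements whose monomials all involve at least $m$ distinct variables. Identify $G=F^m/F^{m+1}$ with the space of elements whose monomials involve exactly $m$ variables, and put $G(k)=G\cap\P(k)^+$. Let $\theta:G\to G$ increase every non-zero exponent by $1$. It preserves each $G(k)$.

We first show that $T_i$, $d_+$, $E$ and $d_-$ preserve the filtration, and that the induced operators on $G$ commute with $\theta$.
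\begin{itemize}
\item The operator $T_i$ is linear in the variables other than $x_i,x_{i+1}$, fixes $1$, and commutes with multiplication by $x_ix_{i+1}$. For $r\geq1$, modulo multiples of $x_ix_{i+1}$, we have
$$T_ix_i^r\equiv x_{i+1}^r+(1-t)x_i^r,\qquad T_ix_{i+1}^r\equiv tx_i^r .$$
The coefficients do not depend on $r$, which proves the claim for $T_i$.
\item On $G$, multiplication by $x_i$ kills the monomials that do not involve $x_i$, and raises the exponent of $x_i$ in the others. This proves the claim for $d_+$.
\item The claim for $E$ is clear. For $d_-$ it follows from \eqref{eq:dminus} for all $n\geq k$, since $D_k$ is a polynomial in the $T_i$.
\end{itemize}

The operator $d_+^*$ preserves the number of variables in a monomial. Write $d_+^*=P+P'$, where $P=\pr_1d_+^*$ and $\pr_1$ is the projection onto the monomials divisible by $x_1$. Then $P\theta=q\theta P$ and $P'\theta=\theta P'$. Consequently there are operators $\zeta_r:G(k)\to G(l)$ such that
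$$\xi\theta^M=\theta^M\sum_{r=0}^bq^{Mr}\zeta_r\quad\text{on }G(k),\qquad M\geq0 .$$
Here $\zeta_b$ is obtained from $\xi_b$ by replacing each $d_+^*$ with $P$.

The map $\Pi_m$ kills $F^{m+1}$, and on $G$ it satisfies $\Pi_m\theta=x_1\cdots x_m\Pi_m$. So the hypothesis gives $\sum_rq^{Mr}\Pi_m\zeta_r=0$ for all $M$. The numbers $q^r$ are distinct, hence $\Pi_m\zeta_b=0$.

For each node $j$, let $G^\circ(j)\subseteq G(j)$ consist of the multiples of $x_1\cdots x_j$. This space is zero for $j>m$, and for $j\leq m$ the map $\Pi_m$ sends it onto $x_1\cdots x_m\P_m(j)$. The operators $T_i,d_+,d_-,P$ preserve $\bigoplus_jG^\circ(j)$. The operator $E$ kills this space, so on it the parameter $a$ may be replaced by $t^m$. For $f\in G^\circ(j)$ with $j<m$, we have
$$\Pi_mPf=\pr_1\pi\Pi_mf=\pi\Pi_mf,$$
because $\Pi_mf$ is divisible by $x_1\cdots x_m$. Proposition \ref{prop:family} now gives $\Pi_m\zeta_b=\rho_m(\xi_b)\Pi_m$ on $G^\circ(k)$.

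Thus $\rho_m(\xi_b)$ annihilates $x_1\cdots x_m\P_m(k)=\e_k(x_1\cdots x_m\P_m^+)$. Since $\rho_m(\xi_b)=\rho_m(\xi_b)\e_k$, it is zero by \eqref{eq:dedekind}.
\end{proof}

\subsection{}\label{sec:U}
Let $\U(k)=x_1\cdots x_k\P(k)^+$. The space $\U_\bullet=(\U(k))_{k\geq0}$ is stable under $T_i$ and $d_\pm$. For $k\geq1$, both $E$ and $Ed_+^*$ kill $\U(k)$. So the actions of $d_-$ and $z_i$ on $\U(k)$ do not depend on $a$, and Proposition \ref{prop:family} gives $\Pi_nz_i=Y_i\Pi_n$ on $\U(k)$ for $n\geq k$. By \S\ref{sec:coeff}, this identity holds for all parameters.

We have $T_{n-1}^{-1}\cdots T_k^{-1}X_k=t^{k-n}X_nT_{n-1}\cdots T_k$. Together with \eqref{eq:pi}, this gives $Y_1X_1\cdots X_k\in X_1\cdots X_k\H_n^+$. Hence the $z_i$ preserve $\U(k)$. They are injective on its finite-dimensional homogeneous components, because the $Y_i$ are invertible. Therefore $\U_\bullet$ is a $\B$-module. If $t$ is not a root of unity, then
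\begin{equation}\label{eq:U}
\Pi_n\xi=\rho_n(\xi)\Pi_n\quad\text{on }\U_\bullet,\qquad\xi\in\B .
\end{equation}
For generic parameters, $\U_\bullet$ is the polynomial representation of \cite{CGM}, up to the automorphism $d_\pm\mapsto-d_\pm$, $z_i\mapsto(qt)^{-1}z_i$ of $\B$. This identification, as well as \eqref{eq:U}, is in \cite[\S3.2]{BW}.

\subsection{}
We can now prove Theorems \ref{A} and \ref{B}.

\begin{thm}\label{thm:faithful}
The following conditions are equivalent:
\begin{enumerate}
\item neither $q$ nor $t$ is a root of unity;
\item $\P_\bullet$ is a faithful $\Ab$-module;
\item $\U_\bullet$ is a faithful $\B$-module;
\item $\U_\bullet$ is a faithful $\B^+$-module.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). Suppose that $0\neq\xi\in\one_l\Ab\one_k$ acts by zero on $\P_\bullet$. Let $\xi_b$ be its non-zero component of highest second degree, and let $m$ be the lowest level in the PBW expansion of $\xi_b$. Lemma \ref{lem:key} gives $\rho_m(\xi_b)=0$, which contradicts Proposition \ref{prop:indep}. This proves (2).

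Suppose next that $\xi\in\one_l\B\one_k$, or $\xi\in\one_l\B^+\one_k$, acts by zero on $\U_\bullet$. By \eqref{eq:U}, for $n\geq k$ the element $\rho_n(\xi)$ annihilates $\Pi_n\U(k)$, which contains $x_1\cdots x_n\P_n(k)$. So $\rho_n(\xi)=0$ for all $n$ by \eqref{eq:dedekind}, and $\xi=0$ by Proposition \ref{prop:indep}. This proves (3) and (4).

For the converse we assume that (1) fails. We construct an element of $\one_0\B^+\one_0$ that is non-zero in all three algebras and annihilates $\U(0)=\P(0)^+$.

We begin with a formula, valid when $t$ is not a root of unity. For a $j$-element subset $S\subseteq\{1,\dots,n\}$, the relations of $\AX_n$ give
$$\e_0\Big(\prod_{s\in S}X_s\Big)\e_0=t^{\sum_{s\in S}s-\binom{j+1}2}\,\e_0X_1\cdots X_j\e_0 .$$
Summing over $S$, and using \eqref{eq:D} and \eqref{eq:rho}, we obtain
\begin{equation}\label{eq:ej}
\rho_n(d_-^j\delta^j\one_0)=(t;t)_j\,e_j[X_1+\dots+X_n]\,\e_0 .
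\end{equation}
By \eqref{eq:U}, the PBW element $d_-^j\delta^j\one_0$ acts on $\U(0)$ as multiplication by $(t;t)_je_j[\Xb_0]$. By \S\ref{sec:coeff} this last statement holds for all $t$. If $t^j=1$, then $d_-^j\delta^j\one_0$ is the required element.

It remains to treat the case where $q^r=1$ for some $r\geq1$ and $t$ is not a root of unity. Let $\mathfrak b$ be the automorphism of $\H_n$ that fixes the $T_i$ and $Y_i$ and sends $\tp$ to $Y_1\tp$ (see \cite[\S4.3]{IW1}). Since $\delta^j\one_0=(-d_+)^j\one_0$, applying $\mathfrak b^s$ to \eqref{eq:ej} gives
$$\rho_n\big(d_-^j(-z_1^sd_+)^j\one_0\big)=(t;t)_j\,\mathfrak b^s(e_j[X_1+\dots+X_n])\,\e_0 .$$
Now express $p_r$ as a polynomial in the $e_j$. For each $s\geq0$ we obtain $\xi_s\in\one_0\B^+\one_0$, of bidegree $(r,rs)$, such that
$$\rho_n(\xi_s)=\mathfrak b^s(X_1^r+\dots+X_n^r)\,\e_0\qquad\text{for all }n .$$
Because $q^r=1$, the element $X_1^r+\dots+X_n^r$ is central in $\H_n$, by \eqref{eq:pi}. So is its image under $\mathfrak b^s$, which therefore acts on $\P_n^+$ as multiplication by a polynomial. By \eqref{eq:U}, $\xi_s$ acts on $\U(0)$ as multiplication by the symmetric function $\xi_s\cdot1$, of degree $r$. These functions lie in a finite-dimensional space, so a non-trivial combination of the $\xi_s$ acts by zero. This combination is non-zero in all three algebras, since the elements $\rho_1(\xi_s)$ are non-zero and have distinct bidegrees.
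\end{proof}

\section{The stable limit}

\subsection{}
In this section neither $q$ nor $t$ is a root of unity. Recall the left ideals $J_k$ and the algebra $\SS_n$ from \eqref{eq:S}.

\begin{thm}\label{thm:limit}
Let $n\geq0$.

{\rm(i)} The kernel of $\rho_n:\Ab\to\bigoplus\e_l\H_n^+\e_k$ is the ideal generated by the $\one_N$ with $N>n$. It is spanned by the PBW elements of level $>n$.

{\rm(ii)} The image of $\rho_n$ is $\SS_n$, and $\SS_n(0,k)=\e_0\H_n^+\e_k$.

{\rm(iii)} There are unique surjective morphisms $\SS_n\to\SS_{n-1}$ compatible with the $\rho_n$, and
$$\one_l\Ab\one_k\cong\varprojlim_n\SS_n(l,k)$$
as bigraded spaces, compatibly with multiplication. In bidegree $(a,b)$, the map $\one_l\Ab\one_k\to\SS_n(l,k)$ is bijective for $n\geq\max(l,k+a+b)$.
\end{thm}

\begin{proof}
(i) The PBW elements of level $>n$ lie in the stated ideal, and this ideal lies in the kernel. The kernel is bigraded. Let $\xi\in\one_l\Ab\one_k$ be a homogeneous element of the kernel, and suppose that the lowest level $m$ in its expansion satisfies $m\leq n$. By Proposition \ref{prop:family}, $\Pi_n\xi=0$ on $\P_\bullet^{(t^n)}$, and hence $\Pi_m\xi=0$. Lemma \ref{lem:key} gives $\rho_m(\xi)=0$, which contradicts Proposition \ref{prop:indep}.

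(ii) Up to scalars, the generators of $J_k$ are the elements $\rho_n(\delta^{n-k-j}(\delta^*)^j\one_k)$, and $\rho_n(\G_n)$ spans $\H_n^+$. Step 1 of Proposition \ref{prop:span} therefore shows that $J_k=\rho_n(\one_n\Ab\one_k)$. It follows that the image of $\rho_n$ is contained in $\SS_n$. By \eqref{eq:step3} and \eqref{eq:rho}, we also have
\begin{equation}\label{eq:J}
J_k=\sum_{\beta\in\Lambda_{k,n}}\AX_nZ_\beta Y^\beta\e_k,\qquad Z_\beta=X_{n-i(\beta)+1}\cdots X_n .
\end{equation}

By (i) and Corollary \ref{cor:hilb}, $\rho_n(\one_l\Ab\one_k)$ has a basis indexed by the diagrams with at most $n$ strands whose closed and outgoing strands have non-zero labels. Complete each of them to $n$ strands by adding closed strands with label $0$. We obtain exactly the diagrams with $n$ strands whose outgoing strands have non-zero labels. Call these diagrams \emph{admissible}. For $l=0$ every diagram is admissible, so $\rho_n(\one_0\Ab\one_k)=\e_0\H_n^+\e_k$ by Lemma \ref{lem:parabolic}. For general $l$, it remains to show that in each bidegree the dimension of $\SS_n(l,k)$ is at most the number of admissible diagrams. We may assume that $n\geq1$.

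Let $h\in\SS_n(l,k)$, and write $h=\sum g_\beta Y^\beta\e_k$ with $g_\beta\in\e_l\AX_n\eta_\beta$. Since $X_{l+1}\cdots X_n\e_l\in J_l$, we have $X_{l+1}\cdots X_nh\in J_k$. By \eqref{eq:J} and the uniqueness in Lemma \ref{lem:parabolic}(i), we get $X_{l+1}\cdots X_ng_\beta\in\AX_nZ_\beta$ for every $\beta$.

For $0\leq i\leq n$ we have $\tp^i\in H_n^\times X_{n-i+1}\cdots X_n$, where $H_n^\times$ is the group of units. This follows by induction from $\tp=t^{1-n}T_1\cdots T_{n-1}X_n$ and $X_{a+1}T_a=tT_a^{-1}X_a$. So the condition on $g_\beta$ can be written as
\begin{equation}\label{eq:cond}
\tp^{\,n-l}g_\beta\,\tp^{-i(\beta)}\in\AX_n .
\end{equation}

We analyze \eqref{eq:cond} in the Iwahori--Matsumoto basis $T_v$, $v=x^\alpha w\in\Z^n\rtimes S_n$, of the affine Hecke algebra generated by $H_n$ and $\tp^{\pm1}$. In this basis $\tp=T_\varpi$, where $\varpi=x_1s_1\cdots s_{n-1}$ has length zero. Thus multiplication by $\tp$, on either side, permutes the basis. Let $W^+=\N^n\rtimes S_n$. The span of the $T_v$ with $v\in W^+$ contains $1$ and is stable under left multiplication by $H_n$ and $\tp$. So it contains $\AX_n$, and it equals $\AX_n$ by comparing dimensions in each degree.

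Hence \eqref{eq:cond} says that $g_\beta$ is a combination of those $T_v$ for which both $v$ and $\varpi^{n-l}v\varpi^{-i(\beta)}$ lie in $W^+$. Since $\varpi^i\in S_nx_{n-i+1}\cdots x_n$, for $v=x^\alpha w\in W^+$ this means that
$$\alpha_{w(a)}>0\quad\text{whenever}\quad a>n-i(\beta)\ \text{ and }\ w(a)\leq l .$$
The indices $a>n-i(\beta)$ are exactly the $a>k$ with $\beta_a=0$. So the condition says that the diagram of $(\alpha,w,\beta)$ is admissible.

Finally, $g_\beta=\e_lg_\beta\eta_\beta$, and $\e_lT_v\eta_\beta$ depends only on the double coset $S_{l,n}vW_\beta$. Pairs consisting of $\beta\in\Lambda_{k,n}$ and such a double coset in $W^+$ correspond bijectively to diagrams. Therefore $\SS_n(l,k)$ lies in the span of a family of homogeneous elements indexed by the admissible diagrams, as required.

(iii) This follows from (i) and (ii), because a PBW element of bidegree $(a,b)$ that starts at node $k$ has level at most $k+a+b$.
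\end{proof}

\subsection{}
We end with two comments on the shape of Theorem \ref{thm:limit}.

\begin{rmk}
By \eqref{eq:ej}, the transition maps $\e_0\H_n^+\e_0\to\e_0\H_{n-1}^+\e_0$ send $e_j[X_1+\dots+X_n]\e_0$ to the corresponding element in rank $n-1$. The same computation for $d_-^j(\delta^*)^j\one_0$ shows that this is also true for $e_j[Y_1+\dots+Y_n]\e_0$. This is the rule by which Schiffmann and Vasserot \cite{SV} pass between ranks in constructing the stable limit spherical DAHA.
\end{rmk}

\begin{rmk}
The condition $J_lh\subseteq J_k$ in \eqref{eq:S} cannot be omitted. For $0<k<n$ there are diagrams of type $(k,k)$ with an outgoing strand of label $0$. Hence $\SS_n(k,k)$ is strictly smaller than $\e_k\H_n^+\e_k$, already in bidegree $(0,0)$.
\end{rmk}

\begin{thebibliography}{FHHSY}

\bibitem[BW]{BW} M. Bechtloff Weising, \emph{Double Dyck path algebra representations from DAHA}, arXiv:2402.02843.

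\bibitem[CGM]{CGM} E. Carlsson, E. Gorsky, and A. Mellit, \emph{The $\mathbb A_{q,t}$ algebra and parabolic flag Hilbert schemes}, Math. Ann. \textbf{376} (2020); arXiv:1710.01407.

\bibitem[CM]{CM} E. Carlsson and A. Mellit, \emph{A proof of the shuffle conjecture}, J. Amer. Math. Soc. \textbf{31} (2018), 661--697.

\bibitem[Ch]{Ch} I. Cherednik, \emph{Double affine Hecke algebras}, London Math. Soc. Lecture Note Ser. 319, Cambridge Univ. Press, 2005.

\bibitem[DIIP]{DIIP} M. D'Adderio, G. Interdonato, A. Iraci, and R. Pagaria, \emph{Leaving the Hall: explicit formulas for Negu\c t operators}, arXiv:2608.14836.

\bibitem[FHHSY]{FHHSY} B. Feigin, K. Hashizume, A. Hoshino, J. Shiraishi, and S. Yanagida, \emph{A commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald polynomials}, J. Math. Phys. \textbf{50} (2009).

\bibitem[GGS]{GGS} N. Gonz\'alez, E. Gorsky, and J. Simental, \emph{The elliptic Hall algebra and the double Dyck path algebra}, arXiv:2502.16113.

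\bibitem[IW1]{IW1} B. Ion and D. Wu, \emph{The stable limit DAHA and the double Dyck path algebra}, arXiv:2011.12189.

\bibitem[IW2]{IW2} B. Ion and D. Wu, \emph{The stable limit DAHA: the structure of the standard representation}, arXiv:2504.03113.

\bibitem[Me]{Me} A. Mellit, \emph{Toric braids and $(m,n)$-parking functions}, Duke Math. J. \textbf{170} (2021); arXiv:1604.07456.

\bibitem[SV]{SV} O. Schiffmann and E. Vasserot, \emph{The elliptic Hall algebra, Cherednik Hecke algebras and Macdonald polynomials}, Compos. Math. \textbf{147} (2011), 188--234.

\end{thebibliography}

\end{document}
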